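\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cone}{cone}
\newcommand{\cT}{\mathcal T}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}\newcommand{\cH}{\mathcal H}\newcommand{\cA}{\mathcal A}
\newcommand{\KK}{\mathbb K}\newcommand{\ev}{\mathrm{ev}}\newcommand{\id}{\mathrm{id}}
\newcommand{\Dqc}{\mathsf D_{\mathsf{qc}}}\newcommand{\Dper}{\mathsf D_{2}}
\newcommand{\SpecM}{\Spec_\vartriangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
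\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Big polarizations and the birational geometry of the Matsui spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$. We prove that a point of the Matsui spectrum of $\Perf X$ whose stalk contains a field of transcendence degree $n$ is the generic point of a variety parametrizing twisted point objects. Near such a point the category is that of an Azumaya algebra, although no finiteness or commutativity is assumed. It follows that every polarization of maximal Iitaka dimension is birationally geometric, which settles a birational form of a question of Ito. We also obtain reconstruction theorems in which no functor is given. If $X$ is not covered by curves of canonical degree zero, the ringed space of thick subcategories determines its function field. If $-K_X$ is big, the Matsui spectrum already does.
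\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{IM}, Ito and Matsui reprove the Bondal--Orlov theorem \cite{BO} by locating a variety inside a ringed space built from its derived category. Ito \cite{Ito} develops this into a theory of polarized triangulated categories. For a smooth projective variety $X$, the picture is as follows.
\begin{itemize}
\item The points of the \textbf{Matsui spectrum} $\SpecM\Perf X$ are the prime thick subcategories. Its functions are central elements of Verdier quotients \cite{Matsui}. The same recipe makes the set $\Th\Perf X$ of all thick subcategories a ringed space.
\item The variety $X$ and all of its Fourier--Mukai partners are open subspaces of $\SpecM\Perf X$ \cite{IM,Matsukawa}.
\item An autoequivalence $\tau$ is called a \textbf{polarization}, and an exact endofunctor is called a \textbf{weak polarization}. Its fixed locus is the \textbf{pt-spectrum} $\Spec^\tau\Perf X$.
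\item If the powers of $\omega_X$ generate $\Perf X$, then $X$ is the pt-spectrum of the Serre functor \cite{Ito,IO}.
\end{itemize}
These results start with a variety and find it in the spectrum. Ito asks for the opposite direction: which categorical conditions on $\tau$ force $\Spec^\tau\Perf X$ to be a Fourier--Mukai partner? The difficulty is that the structure sheaf only records centers. A Verdier quotient of $\Perf X$ usually has infinite dimensional Hom spaces and no evident t-structure, so it could be very far from its center.

Our main theorem says that this cannot happen in the top dimension. Throughout, $k$ is an uncountable algebraically closed field of characteristic zero, and $X$ is a smooth projective variety of dimension $n$ over $k$.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $\cP\in\SpecM\Perf X$, and suppose that the stalk at $\cP$ contains a field extension of $k$ of transcendence degree $d$. Then $d\le n$. If $d=n$, there are an object $B\in\cP$, a smooth affine variety $W$ of dimension $n$ and an Azumaya algebra $\Lambda$ on $W$ such that
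\[
(\Perf X/\langle B\rangle)^\natural\simeq\Perf\Lambda .
\]
Moreover, $W$ is an open ringed subspace of $\SpecM\Perf X$ with generic point $\cP$.
\end{theorem}

We call such a $W$ a \textbf{chart}. Its closed points parametrize pairwise orthogonal objects of $\Perf X$ with the self-extensions of a skyscraper sheaf. Affine open subsets of twisted Fourier--Mukai partners are examples.

Natural transformations $\id\to\tau^m$ play the role of sections of a line bundle, and they define an \textbf{Iitaka dimension} $\kappa(\tau)$ (Definition \ref{def:kappa}). We obtain the following birational answer to Ito's question.

\begin{theorem}[Theorem \ref{thm:big}]\label{intro:big}
Every weak polarization $\tau$ on $\Perf X$ has $\kappa(\tau)\le n$. If $\kappa(\tau)=n$, then $\Spec^{\tau^m}\Perf X$ contains a chart as an open subspace for some $m\geq1$. Every chart arises in this way.
\end{theorem}

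Next we turn to reconstruction. The theorems of Bondal--Orlov and Kawamata \cite{Kawamata}, and those of \cite{IM,Ito,IO}, start from an equivalence of categories and use that it commutes with Serre functors. We start only from an isomorphism of ringed spaces. We say that $X$ is \textbf{covered by $K$-trivial curves} if every point of some dense open subset lies on a curve $C$ with $K_X\cdot C=0$. This is not the case when $K_X$ or $-K_X$ is big.

\begin{theorem}[Theorems \ref{thm:anti} and \ref{thm:thick}]\label{intro:rec}
Suppose that $X$ is not covered by $K$-trivial curves, and let $Y$ be a smooth projective variety. Then $Y$ is birational to $X$ in each of the following cases:
\begin{enumerate}
\item $\Th\Perf Y\cong\Th\Perf X$ as ringed spaces over $k$;
\item $\SpecM\Perf Y\cong\SpecM\Perf X$ as ringed spaces over $k$, and a positive multiple of $-K_X$ is effective.
\end{enumerate}
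\end{theorem}

In particular, two varieties with ample canonical bundles are isomorphic if their ringed spaces of thick subcategories are. Likewise, a variety of dimension $n$ is rational if and only if its function field is a stalk of $\SpecM\Perf\mathbb P^n$. The hypothesis on curves cannot be dropped, since Fourier--Mukai partners need not be birational.

These results are birational. We do not prove that a chart extends to a Fourier--Mukai partner, or that the birational maps in Theorem \ref{intro:rec} are isomorphisms in general.

Let us indicate where the ideas come from.
\begin{itemize}
\item A central element gives a ghost map through its Koszul object \cite{Rouquier,BIKO}. Olander \cite{Olander} bounds dimensions by comparing such maps at a very general point with the homological dimension of $X$. The inequality $d\le n$ is essentially his argument.
\item The new part is the case of equality. When $d=n$, the Koszul maps leave no room for one more ghost. We take the extra ghost to be the connecting map of a homotopy colimit in the $2$-periodic derived category. Bass's telescope argument \cite{Bass} then yields chain conditions, like those of the pure semisimple categories in \cite{Beligiannis,Krause}. These force the generic fiber to be finite dimensional.
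\item For Theorem \ref{intro:rec}, we show that the point objects of the relevant chart are invariant under $\omega_X$, and that their supports sweep out $X$. The last step follows \cite{Kawamata}.
\end{itemize}

\section{Central elements and the Matsui spectrum}

Categories, functors and maps of ringed spaces are $k$-linear. We write $\Hom^*$ for the sum of the morphisms of all degrees, $\langle-\rangle$ for the thick subcategory generated, and $(-)^\natural$ for idempotent completion. Kernels, traces and colimits of categories refer to the standard dg enhancements.

\begin{notation}\label{not:spec}
Put $\cT=\Perf X$ and fix a split generator $G$. For an object $B$ put $\cT_B=(\cT/\langle B\rangle)^\natural$. See \cite{Matsui,Matsukawa} and \cite[Section 2]{Ito} for the following facts.
\begin{enumerate}
\item A thick subcategory $\cP$ is \textbf{prime} if there is a smallest thick subcategory $\cP^+$ strictly containing it. Every thick subcategory is an intersection of primes.
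\item The sets $\{\mathcal I\mid B\in\mathcal I\}$ form a basis of the topology of $\Th\cT$. Specialization in this space is inclusion of subcategories. The primes form the subspace $\SpecM\cT$, with basic open sets $U_B=\{\cP\mid B\in\cP\}$.
\item The center $Z(\cT_B)$ is the ring of natural endomorphisms of the identity that commute with the shift. Let $Z(\cT_B)_{\mathsf{lred}}$ be its quotient by the elements that are nilpotent on each object. On both $\Th\cT$ and $\SpecM\cT$, the structure sheaf is obtained by assigning this ring to the basic open set of $B$ and sheafifying. In both spaces the stalk at a prime $\cP$ is therefore
\[
\cO_\cP=\varinjlim_{B\in\cP}Z(\cT_B)_{\mathsf{lred}} .
\]
We have $U_B\cong\SpecM\cT_B$.
\item The map $x\mapsto S_X(x)=\{E\mid E_x=0\}$ is an open immersion $X\hookrightarrow\SpecM\cT$. Let $\eta_X$ be the image of the generic point.
\end{enumerate}
\end{notation}

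\begin{construction}\label{con:local}
Fix $B$ and put $\cQ=\cT_B$. The subcategory $B^\perp=\{M\mid\Hom^*(B,M)=0\}$ of $\Dqc(X)$ is closed under coproducts. Its inclusion has a left adjoint $L$, which identifies $\cQ$ with the compact objects of $B^\perp$ \cite{NeemanLoc}. Explicitly, $L$ is the homotopy colimit of $\id\to T_B\to T_B^2\to\cdots$, where
\[
T_B=\cone\bigl(\mathrm{RHom}(B,-)\otimes B\to\id\bigr).
\]
Since $T_B$ preserves perfect complexes, Hom spaces in $\cQ$ have countable dimension.

Now let $z_1,\dots,z_d\in Z(\cQ)$. They make $\cQ$ linear over the polynomial ring $k[z]=k[z_1,\dots,z_d]$. Put $\KK=k(z)$. The \textbf{generic fiber} $\cQ_\KK$ has the objects of $\cQ$ and the morphisms $\Hom_\cQ\otimes_{k[z]}\KK$. It is the Verdier quotient of $\cQ$ by the cones of the nonzero polynomials (cf.\ \cite[Section 3]{Balmer}).
\end{construction}

We say that $\lambda\in k^d$ is \textbf{very general} if its coordinates are algebraically independent over a sufficiently large countable subfield $k_0\subset k$. Countably many conditions of this kind can be imposed at once. Let $I_j\subset k[z]$ be the ideal $(z_1-\lambda_1,\dots,z_j-\lambda_j)$.

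\begin{lemma}\label{lem:general}
Let $M$ be a countably generated $k[z]$-module, let $c\in M$, and let $\lambda$ be very general. Then $z_j-\lambda_j$ is injective on $M/I_{j-1}M$ for every $j$. If $c\in I_dM$, then $c$ is a torsion element.
\end{lemma}
\begin{proof}
Choose $k_0$ so that $M=M_0\otimes_{k_0}k$ for a $k_0[z]$-module $M_0$ containing $c$. Each ring $k[z]/I_j$ is flat over $k_0[z]$. Hence the sequence $0\to k[z]/I_{j-1}\to k[z]/I_{j-1}\to k[z]/I_j\to0$ stays exact after tensoring with $M_0$ over $k_0[z]$. For the second claim, $M/I_dM$ is obtained from $M_0\otimes_{k_0[z]}k_0(z)$ by the field extension $k_0(z)\to k$, $z\mapsto\lambda$.
\end{proof}

\section{Points of maximal transcendence degree}

In this section we prove Theorem \ref{intro:main}. The main step is the following finiteness theorem, stated in the setting of Construction \ref{con:local}. The elements $z_i$ are not assumed to lift to the enhancement.

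\begin{theorem}\label{thm:finite}
If $d>n$, then $\cQ_\KK=0$. If $d=n$, then $\cQ_\KK$ has the following properties.
\begin{itemize}
\item[\textup{(N)}] Every family of morphisms $a_i\colon A_i\to N$ has a finite subfamily such that each $a_i$ factors through the sum of that subfamily.
\item[\textup{(F)}] For all objects $N$ and $N'$, the space $\Hom^*(N,N')$ has finite dimension over $\KK$.
\end{itemize}
\end{theorem}

\begin{example}
Both properties fail for $d=n-1$. Take $\cQ=\Perf\mathbb A^n$, a quotient of $\Perf\mathbb P^n$, and let the $z_i$ be $n-1$ of the coordinates. The generic fiber is the category of the affine line over $\KK$.
\end{example}

\subsection{Ghost maps between periodic complexes}

We work $2$-periodically, so that morphisms of different even degrees can be added. This is what will bound the range of degrees in (F).

\begin{construction}
Let $\Dper$ be the derived category of $\mathbb Z/2$-graded complexes of quasi-coherent sheaves on $X$. The folding functor $\pi\colon\Dqc(X)\to\Dper$ is left adjoint to the unfolding functor $\upsilon$. The latter preserves coproducts, and $\upsilon\pi N=\bigoplus_iN[2i]$.

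Let $\Dper^B=\{M\mid\upsilon M\in B^\perp\}$. This is a triangulated subcategory closed under coproducts. For $N,N'\in\cQ$, adjunction shows that $\pi N$ is compact in $\Dper^B$ and that
\[
\Hom(\pi N,\pi N')=\Hom^{\ev}(N,N'):=\bigoplus_i\Hom_\cQ(N,N'[2i]).
\]
Fix a very ample line bundle $\cO(1)$, and let $\cA\subset\cQ$ be the countable set of objects $L\cO(-m)[i]$. A morphism $g$ in $\Dper^B$ is a \textbf{ghost} if $\Hom(\pi A,g)=0$ for all $A\in\cA$.
\end{construction}

\begin{lemma}\label{lem:ghost}
A composition of $n+1$ ghosts is zero.
\end{lemma}
\begin{proof}
For $M\in\Dqc(X)$, the sections of $\cH^i(M)$ on the complement of a hyperplane section are $\varinjlim_m\Hom(\cO(-m),M[i])$. So a ghost induces zero on cohomology sheaves.

Quasi-coherent sheaves on $X$ have injective dimension at most $n$. It therefore suffices to prove the following: if the cohomology sheaves of $M\in\Dper$ have injective dimension at most $r$, then a composition of $r+1$ maps that are zero on cohomology and end at $M$ vanishes.

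For an injective sheaf $J$ we have $\Hom(M,\pi J)=\Hom(\cH^0(M),J)$. Hence there is a map $M\to\pi J\oplus\pi J'[1]$, with $J$ and $J'$ injective, that is injective on cohomology. If $r=0$, it can be taken to be an isomorphism, and the claim follows. If $r>0$, the cohomology of its fiber has injective dimension at most $r-1$. The last of our $r+1$ maps lifts to this fiber, and we conclude by induction.
\end{proof}

For a sequence $N_1\to N_2\to\cdots$, write $f_{l,i}$ for the composition from $N_i$ to $N_l$.

\begin{prop}\label{prop:bass}
If $d>n$, then $\cQ_\KK=0$. Suppose that $d=n$. Let $\mathcal C$ be a countable set of objects of $\cQ$, and let $\lambda$ be very general, depending only on $\mathcal C$. Then for every sequence of objects $N_i\in\mathcal C$ and of elements $f_{i+1,i}\in\Hom^{\ev}(N_i,N_{i+1})$, there is an $m$ such that
\[
f_{m,1}\in\Hom^{\ev}(N_l,N_m)\,f_{l,1}+I_n\Hom^{\ev}(N_1,N_m)\qquad\text{for all }l.
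\]
\end{prop}
\begin{proof}
Choose $\lambda$ so that Lemma \ref{lem:general} applies to $\Hom^*(A,N)$ for all $A,N\in\cA\cup\mathcal C$. For $N\in\mathcal C$, define Koszul objects by $N^0=N$ and the triangles
\[
N^{j-1}\xrightarrow{\ z_j-\lambda_j\ }N^{j-1}\longrightarrow N^j\xrightarrow{\ \partial^j\ }N^{j-1}[1].
\]
Let $\partial\colon N^d[-d]\to N$ be the composition of the shifted maps $\partial^j$. Induction on $j$ in the long exact sequences gives two facts.
\begin{enumerate}
\item[(a)] For $A\in\cA$ we have $\Hom^*(A,N^j)=\Hom^*(A,N)/I_j$, and $\Hom^*(A,\partial^j)=0$. Thus $\pi\partial^j$ is a ghost.
\item[(b)] For $N'\in\mathcal C$, composition with $\partial$ induces an isomorphism $\Hom^*(N,N')/I_d\cong\Hom^*(N^d[-d],N')$.
\end{enumerate}
If $d>n$, then $\partial=0$ by (a) and Lemma \ref{lem:ghost}. By (b), $\id_N\in I_d\End(N)$. So $\id_N$ is torsion by Lemma \ref{lem:general}, and $N=0$ in $\cQ_\KK$. As $N$ is arbitrary, $\cQ_\KK=0$.

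Now let $d=n$. Since the $z_j$ are central, each homogeneous component of $f_{i+1,i}$ extends successively to morphisms of the Koszul triangles. Adding the components, we get sequences $\pi N_1^j\to\pi N_2^j\to\cdots$ that are compatible with the maps $\partial^j$. Let $M^j$ be their homotopy colimits. Choose maps $M^j\to M^{j-1}[1]$ compatible with the $\partial^j$. These are ghosts, by (a) and the compactness of the objects $\pi A$. Let $\delta\colon M^n[-n]\to M^0$ be their composition.

The connecting map $w$ in the triangle
\[
\bigoplus_i\pi N_i\longrightarrow\bigoplus_i\pi N_i\xrightarrow{\ (\iota_i)\ }M^0\xrightarrow{\ w\ }\bigoplus_i\pi N_i[1]
\]
is also a ghost. Therefore $w\delta=0$ by Lemma \ref{lem:ghost}, and $\delta$ lifts to a map $\sigma\colon M^n[-n]\to\bigoplus_i\pi N_i$.

Let $\kappa_l\colon\pi N_l^n[-n]\to M^n[-n]$ be the canonical maps, and write $\partial_l$ for the map $\partial$ of $N_l$. By compactness, $\sigma\kappa_1$ has only finitely many nonzero components, say among the first $m$. Put $\rho=\sum_{i\le m}f_{m,i}\sigma_i\colon M^n[-n]\to\pi N_m$. Then
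\[
\iota_mf_{m,1}\partial_1=\delta\kappa_1=\iota_m\rho\kappa_1 .
\]
By compactness again, we may increase $m$, composing $\rho$ with the transition map, so that $f_{m,1}\partial_1=\rho\kappa_1$.

Given $l$, use (b) to write $\rho\kappa_l=h\partial_l$ with $h\in\Hom^{\ev}(N_l,N_m)$. Since $\kappa_1$ is $\kappa_l$ composed with the transition map, we get $f_{m,1}\partial_1=hf_{l,1}\partial_1$. By (b), $f_{m,1}-hf_{l,1}$ lies in $I_n\Hom^{\ev}(N_1,N_m)$.
\end{proof}

\subsection{Finiteness of the generic fiber}

We use three facts from ring theory.
\begin{itemize}
\item A ring with the descending chain condition on principal left ideals has nil Jacobson radical and is semisimple modulo it \cite[Theorem P]{Bass}.
\item If such a ring is also right noetherian, it is right artinian, since its radical is nilpotent by Levitzki's theorem.
\item A $\mathbb Z$-graded ring whose homogeneous right ideals are finitely generated is right noetherian \cite[Section 5.4]{NVO}.
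\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Proposition \ref{prop:bass} we may assume $d=n$.

Suppose that (N) fails. Then there are maps $a_1,a_2,\dots$ to $N$ such that no $a_m$ factors through $(a_1,\dots,a_{m-1})$ in $\cQ_\KK$. After clearing denominators, they are maps in $\cQ$. Let $N_l$ be the cone of $(a_1,\dots,a_{l-1})$, so that $N_1=N$. Choose maps $N_l\to N_{l+1}$ under $N$.

Take $\lambda$ very general for Proposition \ref{prop:bass}, and also for the classes of the $f_{m,1}$ in the modules
\[
\Hom^{\ev}(N_1,N_m)\big/\Hom^{\ev}(N_{m+1},N_m)f_{m+1,1},\qquad m\ge1 .
\]
By that proposition and Lemma \ref{lem:general}, one of these classes is torsion. So $pf_{m,1}=hf_{m+1,1}$ for some $m$, some $h$ and some nonzero $p\in k[z]$. Hence $pf_{m,1}a_m=0$. This means that $a_m$ factors through $(a_1,\dots,a_{m-1})$ in $\cQ_\KK$, a contradiction.

For (F), put $R=\Hom^{\ev}(G\oplus G[1],G\oplus G[1])$, computed in $\cQ$. It suffices to show that $R\otimes_{k[z]}\KK$ has finite dimension. Since $R$ has countable dimension, $R=R_0\otimes_{k_0}k$ for a $k_0[z]$-algebra $R_0$ over a countable field $k_0$. Put $\KK_0=k_0(z)$ and $\Sigma=R_0\otimes_{k_0[z]}\KK_0$. A very general $\lambda$ embeds $\KK_0$ in $k$, and
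\[
\Sigma\otimes_{\KK_0}\KK=R\otimes_{k[z]}\KK,\qquad \Sigma\otimes_{\KK_0}k=R/I_nR .
\]
The first ring is $\mathbb Z$-graded, so it is right noetherian by (N). The second has the descending chain condition on principal left ideals, by Proposition \ref{prop:bass} with $\mathcal C=\{G\oplus G[1]\}$. Both properties descend along field extensions. Hence $\Sigma$ is right artinian, and it remains to show that each simple quotient ring $\Sigma'$ of $\Sigma$ has finite dimension over $\KK_0$.

The ring $\Sigma'\otimes_{\KK_0}k$ inherits the chain condition, so it has a minimal left ideal $V$. Modulo its radical, this ring is a product of matrix algebras over division $k$-algebras of countable dimension. These division algebras equal $k$, because $k$ is algebraically closed and $k(t)$ has uncountable dimension. So the simple module $V$ has a finite $k$-basis $(v_j)$.

Choose a $\KK_0$-basis $(e_\alpha)$ of $k$, and write $v_j=\sum_\alpha a_{j\alpha}\otimes e_\alpha$. Let $V_0\subset\Sigma'$ be the $\KK_0$-span of the finitely many nonzero $a_{j\alpha}$. For $a\in\Sigma'$ we have $av_j\in V\subset V_0\otimes k$, so $aa_{j\alpha}\in V_0$. Thus $V_0$ is a nonzero finite dimensional left ideal, and the simple ring $\Sigma'$ embeds in $\End_{\KK_0}(V_0)$.
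\end{proof}

\subsection{Division algebras and charts}

\begin{prop}\label{prop:division}
Let $\cS$ be an idempotent complete $\KK$-linear triangulated category satisfying \textup{(N)} and \textup{(F)}, and let $\cP\subset\cS$ be prime. Then $\cS/\cP$ is generated by an object $S$ such that $\Hom^*(S,S)$ is a finite dimensional division $\KK$-algebra concentrated in degree $0$.
\end{prop}
\begin{proof}
Let $\mathcal V\subset\cS$ be a subcategory closed under extensions and summands. It is contravariantly finite by (N), and $\cS$ is Krull--Schmidt by (F). By \cite[Proposition 2.3]{IY}, every object $N$ then fits in a triangle
\begin{equation}\label{eq:torsion}
V\to N\to P,\qquad V\in\mathcal V,\quad\Hom(\mathcal V,P)=0 .
\end{equation}
For $\mathcal V=\cP$, this gives $\cS/\cP\simeq\cP^\perp$, which again satisfies (N) and (F). So we may assume $\cP=0$. The orthogonal of the smallest nonzero thick subcategory does not contain it, so that orthogonal is zero. By \eqref{eq:torsion}, every nonzero object therefore generates $\cS$.

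Take $E\neq0$, and let $\mathcal V$ be the closure of $\{E[i]\mid i\ge0\}$ under extensions and summands. By \eqref{eq:torsion}, it is the aisle $\cS^{\le0}$ of a t-structure. Every object is bounded above because $E$ generates, and bounded below by (F). The heart is noetherian by (N), so it contains a simple object $S$. Since $S$ generates, every object of the heart is an iterated extension of copies of $S$.

Let $a\geq0$ be maximal with $\Hom(S,S[a])\ne0$. We must show that $a=0$. Apply \eqref{eq:torsion} to $N=S$ and $\mathcal V=\cS^{\ge1}$. The resulting object $P$ is nonzero and lies in $\cS^{\ge0}$. Let $t\ge0$ be its top cohomological degree. A surjection $H^t(P)\to S$ gives a map $P[t]\to S$ whose fiber $F$ lies in $\cS^{\le0}$. As $\Hom(S,F[a+1])=0$, the map
\[
\Hom(S,P[t+a])\to\Hom(S,S[a])
\]
is surjective. Hence $\Hom(S[-t-a],P)\neq0$. Since $\Hom(\cS^{\ge1},P)=0$, we get $t+a=0$.
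\end{proof}

The next lemma is well known (cf.\ \cite{Matsukawa}).

\begin{lemma}\label{lem:azumaya}
Let $\Lambda$ be an Azumaya algebra on a smooth affine variety $W$. The thick subcategories of $\Perf\Lambda$ are classified by their supports in $W$, and $\SpecM\Perf\Lambda\cong W$.
\end{lemma}
\begin{proof}
For $E\in\Perf\Lambda$, the two actions of $\Lambda$ on $\Lambda\otimes_{\cO_W}E$ are conjugate under the Goldman element of $\Lambda\otimes_{\cO_W}\Lambda$. So $E$ generates the same thick subcategory as the module induced from its underlying complex. The first claim now follows from the Hopkins--Neeman theorem \cite{NeemanChrom}. An element of $Z(\Perf\Lambda)$ acts on the generator $\Lambda$ by a function on $W$, and it differs from that function by a locally nilpotent element. Thus $Z(\Perf\Lambda)_{\mathsf{lred}}=\cO(W)$. The same holds over each principal open subset, which gives the second claim.
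\end{proof}

\begin{definition}
A \textbf{chart} is an open subspace $U_B\cong W$ of $\SpecM\cT$ together with an equivalence of dg categories $\cT_B\simeq\Perf\Lambda$. Here $\Lambda$ is an Azumaya algebra on a smooth affine variety $W$ of dimension $n$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that the stalk at $\cP\in\SpecM\cT$ contains the field $\KK=k(z_1,\dots,z_d)$ of rational functions. Then $d\le n$. If $d=n$, then $\cP$ is the generic point of a chart.
\end{theorem}
\begin{proof}
Represent the $z_i$ by central elements of $\cQ=\cT_B$ for some $B\in\cP$. Each nonzero polynomial in them becomes invertible modulo a locally nilpotent element, hence invertible, in $\cT_{B'}$ for some $B'\in\cP$. So $\cP$ corresponds to a prime of $(\cQ_\KK)^\natural$. Theorem \ref{thm:finite} gives $d\le n$.

Let $d=n$. By Theorem \ref{thm:finite} and Proposition \ref{prop:division}, we have $(\cT/\cP)^\natural\simeq\Perf\Delta$ for a division algebra $\Delta$ of finite dimension over $\KK$. This is an equivalence of dg categories, because the generator has endomorphisms only in degree $0$. Spread $\Delta$ out to an Azumaya algebra $\Lambda$ on a smooth affine model of its center, which has dimension $n$. For an affine open subset $W$ of this model, put $\mathcal R_W=\Perf\Lambda|_W$. Then
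\[
\varinjlim_{B\in\cP}\cT_B\simeq\Perf\Delta\simeq\varinjlim_W\mathcal R_W .
\]

All terms of these filtered colimits are homotopically finitely presented. Indeed, this holds for smooth proper dg categories \cite[Section 2]{TV}, and it passes to retracts and to quotients by a single object \cite[Section 2]{Efimov}. That covers $\cT_B$. By resolution of singularities, it also covers $\Perf$ of any smooth quasi-projective variety. Finally, $\mathcal R_W$ is a retract of $\Perf$ of a Severi--Brauer scheme over $W$ \cite{Bernardara}.

Hence the equivalence of colimits comes from functors
\[
\mathcal R_{W_1}\xrightarrow{\ b\ }\cT_{B_1}\xrightarrow{\ a\ }\mathcal R_{W_2}\xrightarrow{\ b'\ }\cT_{B_2}
\]
such that $ab$ and $b'a$ are the transition functors. The object $a(B_2)$ is torsion. Choose a nonempty affine open $W\subset W_2$ that avoids its support, and let $E$ generate the kernel of $\mathcal R_{W_1}\to\mathcal R_W$. The object $b(E)$ vanishes in the colimit. So there is $B\in\cP$ such that $\cT_B$ is the completed quotient of $\cT_{B_1}$ by $B_2$ and $b(E)$.

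Now $a$ and $b$ descend to $\bar a\colon\cT_B\to\mathcal R_W$ and $\bar b\colon\mathcal R_W\to\cT_B$, and $\bar a\bar b\simeq\id$. The functors $b$ and $b'$ agree after composing with transition functors, since both give $b'ab$. So $b'$ also descends to $\bar b$, and $\bar b\bar a\simeq\id$. Thus $U_B\cong W$ is a chart by Lemma \ref{lem:azumaya}. Its generic point is the kernel of $\cT\to\Perf\Delta$, which is $\cP$.
\end{proof}

\section{Polarizations and reconstruction}

\subsection{Polarizations of maximal Iitaka dimension}

\begin{definition}\label{def:kappa}
Let $\tau$ be a weak polarization on $\cT$. A \textbf{section} of $\tau^m$ is a natural transformation $\id\to\tau^m$ compatible with shifts.

Given sections $s_0,\dots,s_d$, let $B$ be the cone of $s_0\colon G\to\tau^mG$, and let $q\colon\cT\to\cT_B$ be the quotient functor. Then $qs_0$ is invertible on $G$, hence on every object. The ratios $z_i=(qs_0)^{-1}(qs_i)$ are endomorphisms of $q$, so they define elements of $Z(\cT_B)$. We call the sections \textbf{independent} if $k[z_1,\dots,z_d]\to\End(qG)$ is injective.

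The \textbf{Iitaka dimension} $\kappa(\tau)$ is the supremum of the $d$ for which some $\tau^m$, $m\ge1$, has $d+1$ independent sections. We say that $\tau$ is \textbf{big} if $\kappa(\tau)=n$.
\end{definition}

\begin{example}
Let $Y$ be a Fourier--Mukai partner of $X$. Tensoring with a big line bundle on $Y$ gives a big polarization on $\Perf X$.
\end{example}

\begin{theorem}\label{thm:big}
Let $\tau$ be a weak polarization on $\cT$.
\begin{enumerate}
\item We have $\kappa(\tau)\le n$.
\item If $\tau^m$ has $n+1$ independent sections, then $\Spec^{\tau^m}\cT$ contains a chart as an open ringed subspace.
\item Conversely, if $U_B$ is a chart, then some power of $T_B$ has $n+1$ independent sections, and its pt-spectrum contains $U_B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take independent sections $s_0,\dots,s_d$ of $\tau^m$, with $B$ and $z_i$ as in Definition \ref{def:kappa}. Independence says that the generic fiber of $\cT_B$ is nonzero. So some prime $\cP\in U_B$ contains the cones of all nonzero polynomials in the $z_i$. Its stalk contains $k(z_1,\dots,z_d)$. By Theorem \ref{thm:main}, $d\le n$, and if $d=n$ then $\cP$ lies in a chart. We may shrink this chart into $U_B$. Since $q\tau^m\cong q$, all points of $U_B$ are fixed by $\tau^m$. The structure sheaves of the two spectra agree on $U_B$ by definition. This proves the first two claims.

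For the last claim, choose algebraically independent $z_1,\dots,z_n\in\cO(W)$. They act on the dg functor $L$, and so give morphisms from $\cO_{\Delta_X}$ to the kernel of $L$ in $\Dqc(X\times X)$. That kernel is the homotopy colimit of the kernels of the $T_B^j$, and $\cO_{\Delta_X}$ is compact. Hence these morphisms come from sections $s_1,\dots,s_n$ of some $T_B^j$ with $j\ge1$.

Let $s_0\colon\id\to T_B^j$ be the canonical section. All its cones lie in $\langle B\rangle$. It is zero on $B$, so $B[1]$ is a summand of its cone on $B$. Therefore its cone on $G$ generates $\langle B\rangle$. The ratios of the sections are the $z_i$, so the sections are independent.
\end{proof}

\subsection{The point objects of a chart}

Fix a chart $U_B\cong W$ with generic point $\cP$.

\begin{construction}\label{con:points}
For a closed point $w\in W$, let $E_w\in B^\perp\simeq\mathsf D(\Lambda)$ be the simple module at $w$.

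Choose a connected affine \'etale $\widetilde W\to W$ that splits $\Lambda$. We use the same letter for a closed point of $\widetilde W$ and its image. The functor $\cT\to\Perf\Lambda\to\Perf\widetilde W$ has a perfect kernel \cite{Toen}. So its right adjoint has a kernel $\cE\in\Perf(X\times\widetilde W)$, and the derived restriction of $\cE$ to $X\times\{w\}$ is $E_w$. In particular $E_w\in\cT$. As $\mathsf D(\Lambda)\to\Dqc(X)$ is fully faithful, we have the following.
\begin{itemize}
\item $\Hom^*(E_w,E_w)\cong\bigwedge^*k^n$, and $\Hom^*(E_w,E_{w'})=0$ for $w\ne w'$ in $W$.
\item $\langle E_w\rangle$ is equivalent to the category of perfect complexes on $\widetilde W$ supported at $w$. In particular it has no nonzero proper thick subcategory.
\item The prime corresponding to $w$ is $\cP_w=\{F\mid\Hom^*(F,E_w)=0\}$.
\end{itemize}
\end{construction}

Let $\theta$ generate $\Ext^n_{\widetilde W}(k(w),k(w))$. For $\cN\in\Perf(X\times\widetilde W)$ with derived restriction $\cN_w$, it induces $\theta_\cN\colon\cN_w\to\cN_w[n]$. By a \textbf{pair} we mean such an $\cN$ with a map $u\colon\cN\to\cN\otimes\omega_X$. Put
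\[
t_w(\cN,u)=\operatorname{tr}\bigl(u_w[n]\circ\theta_\cN\bigr)\in H^n(X,\omega_X).
\]
The map $\theta_\cN$ is functorial at the chain level. So by additivity of traces \cite{May}, $t_w$ is additive on cofiber sequences of pairs in the enhancement.

\begin{lemma}\label{lem:trace}
Suppose that $u$ is nilpotent on the cohomology sheaves of $\cN$ over $V\times\widetilde W$, for some dense open $V\subset X$. Then $t_w(\cN,u)=0$ for general $w$.
\end{lemma}
\begin{proof}
By truncation, we may assume that $\cN$ is a sheaf. Filter it by the kernels of the iterates of $u$. On the graded pieces $u$ is zero. The remaining quotient is supported on $Z\times\widetilde W$ for a closed subset $Z\subsetneq X$.

We prove the vanishing for pairs with such support by noetherian induction on $Z$. The map $u$ preserves $\mathcal J\cN$ for every ideal sheaf $\mathcal J\subset\cO_X$. So we may assume that $Z$ is integral and that $\cN$ is a sheaf on $Z\times\widetilde W$.

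Let $\widetilde Z\to Z$ be a resolution, and let $r$ be its product with $\widetilde W$. Consider the underived pullback $r^*\cN$. The cone of $\cN\to Rr_*r^*\cN$ is a pair supported over a smaller closed subset of $X$, so it contributes zero. For general $w$, the sheaf $r^*\cN$ is flat over $w$. Then $\theta_{r^*\cN}$ is a class in $\Ext^n$ between two sheaves on the smooth variety $\widetilde Z$. It vanishes because $\dim\widetilde Z<n$. Hence its pushforward $\theta_{Rr_*r^*\cN}$ vanishes too.
\end{proof}

\begin{prop}\label{prop:points}
\leavevmode
\begin{enumerate}
\item If $H^0(X,\omega_X^{-m})\neq0$ for some $m>0$, then $E_w\otimes\omega_X\cong E_w$ for general $w$.
\item If $E_w\otimes\omega_X\cong E_w$ for general $w$, and $X$ is not covered by $K$-trivial curves, then $\cP=\eta_X$.
\end{enumerate}
\end{prop}
\begin{proof}
The dimensions of $\Ext^i(E_w,E_w)$ do not depend on $w$. By Serre duality, the same holds for $\Ext^i(E_w,E_w\otimes\omega_X)$, and $\Hom(E_w,E_w\otimes\omega_X)$ is dual to the line $\Ext^n(E_w,E_w)=k\,\theta_\cE$. By base change, $\End(\cE)=\cO(\widetilde W)$. After shrinking $\widetilde W$, there is also a map $u\colon\cE\to\cE\otimes\omega_X$ with $t_w(\cE,u)\neq0$ for all $w$. By Lemma \ref{lem:trace},
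\begin{equation}\label{eq:nonnil}
u\text{ is not nilpotent on }\cH^*(\cE)\text{ over any dense open subset of }X.
\end{equation}

For the first claim, let $s$ be a nonzero section of $\omega_X^{-m}$. By \eqref{eq:nonnil}, the function $su^m\in\End(\cE)=\cO(\widetilde W)$ is nonzero. Wherever it does not vanish, $u_w$ is a split monomorphism into the indecomposable object $E_w\otimes\omega_X$. So it is an isomorphism.

For the second claim, shrink $\widetilde W$ so that $E_w\otimes\omega_X\cong E_w$ for all $w$, and so that every component of $\Supp\cE$ dominates $\widetilde W$. By \eqref{eq:nonnil}, some component $Z$ also dominates $X$.

Every curve $C\subset\Supp E_w$ has $K_X\cdot C=0$. Indeed, the pullback of $E_w$ to the normalization of $C$ has a cohomology sheaf of positive rank, and this sheaf is isomorphic to its twist by $\omega_X$. So if $Z\to\widetilde W$ had positive relative dimension, $X$ would be covered by $K$-trivial curves. Thus it is generically finite, and $\Supp E_w$ has an isolated point $x$ for general $w$.

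As $E_w$ is indecomposable, $\Supp E_w=\{x\}$. Hence $\cP_w=S_X(x)$. The open subset $X\subset\SpecM\cT$ then also contains the generization $\cP$ of $\cP_w$. Since $\cP$ is a maximal proper thick subcategory, $\cP=\eta_X$.
\end{proof}

\subsection{Reconstruction of varieties}

\begin{theorem}\label{thm:anti}
Suppose that a positive multiple of $-K_X$ is effective and that $X$ is not covered by $K$-trivial curves. Then $\eta_X$ is the only point of $\SpecM\Perf X$ whose stalk contains a field of transcendence degree $n$ over $k$. Consequently, a smooth projective variety $Y$ with $\SpecM\Perf Y\cong\SpecM\Perf X$ is birational to $X$.
\end{theorem}
\begin{proof}
The first claim follows from Theorem \ref{thm:main} and Proposition \ref{prop:points}. For the second, $k(Y)$ is a stalk of $\SpecM\Perf X$, so $\dim Y\le\dim X$ by Theorem \ref{thm:main}. By symmetry the dimensions are equal. Hence $\eta_Y$ maps to $\eta_X$, and $k(Y)\cong k(X)$.
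\end{proof}

\begin{corollary}
A variety of dimension $n$ is rational if and only if its function field is isomorphic over $k$ to a stalk of $\SpecM\Perf\mathbb P^n$.
\end{corollary}

Without anticanonical sections, we recover the invariance under $\omega_X$ from the order on thick subcategories.

\begin{theorem}\label{thm:thick}
Let $Y$ be a smooth projective variety, and let $\varphi\colon\Th\Perf Y\to\Th\Perf X$ be an isomorphism of ringed spaces.
\begin{enumerate}
\item The variety $Y$ is birational to a chart $W$ of $\SpecM\Perf X$ such that $E_w\otimes\omega_X\cong E_w$ for all closed points $w\in W$.
\item If $X$ is not covered by $K$-trivial curves, then $Y$ is birational to $X$.
\item If $K_X$ and $K_Y$ are ample, then $Y\cong X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The map $\varphi$ preserves specialization, so it is an isomorphism of posets. It therefore restricts to a homeomorphism of Matsui spectra, and it identifies their stalks by Notation \ref{not:spec}. As before, $\dim Y=n$. By Theorem \ref{thm:main}, $\varphi(\eta_Y)$ is the generic point of a chart $W$ with $k(W)\cong k(Y)$. Shrink $W$ so that it lies in the open set $\varphi(Y)$. For a closed point $w\in W$, we then have $\cP_w=\varphi(S_Y(y))$ with $y\in Y$ closed.

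Consider the following property of a prime $\cP$:
\begin{itemize}
\item[$(*)$] among the thick subcategories contained in $\cP^+$ but not in $\cP$, there is a smallest one.
\end{itemize}
The prime $S_Y(y)$ satisfies $(*)$. Indeed, $S_Y(y)^+$ is the orthogonal direct sum of $S_Y(y)$ and $\langle k(y)\rangle$, and the latter has no nonzero proper thick subcategory. Since $(*)$ only involves the order, $\cP_w$ satisfies it too.

Put $E'=E_w\otimes\omega_X^{-1}$. By Serre duality, $\Hom^*(E',E_{w'})$ is dual to $\Hom^*(E_{w'},E_w)$ up to a shift. So it is nonzero exactly when $w'=w$. Thus the images of both $E_w$ and $E'$ in $\Perf\Lambda$ have support $\{w\}$. By Lemma \ref{lem:azumaya}, both objects lie in $\cP_w^+$ and not in $\cP_w$.

Each of the two objects generates a minimal nonzero thick subcategory, so $(*)$ gives $\langle E'\rangle=\langle E_w\rangle$. The object $E'$ is simple and has no negative self-extensions. By \cite[Lemma 4.5]{Huybrechts} and Construction \ref{con:points}, it follows that $E'\cong E_w[j]$ for some $j$. Comparing cohomological degrees on $X$ gives $j=0$. This proves the first claim.

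If $X$ is not covered by $K$-trivial curves, Proposition \ref{prop:points} now gives $\varphi(\eta_Y)=\eta_X$. Hence $k(Y)\cong k(X)$. The last claim follows because birational smooth projective varieties have isomorphic canonical rings.
\end{proof}

Proposition \ref{prop:bass} needs $\lambda$ to be very general, so it gives no control over special fibers. This leaves the following open.

\begin{question}
Does $\SpecM\Perf X$ determine a Fano variety $X$ up to isomorphism? Does Theorem \ref{thm:thick} hold, up to an automorphism of $k$, for a mere isomorphism of posets?
\end{question}

\end{document}
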